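\documentclass[11pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example*}{Example}
\newtheorem*{Notation}{Notation}

\newcommand{\Hgr}{{\sf H}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Xx}{\mathbb{X}}
\newcommand{\Pers}{\operatorname{Pers}}
\newcommand{\Pairs}{\operatorname{Pairs}}
\newcommand{\hs}{\hat\sigma}

\title{Dualities in Persistence by Counting Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Silva, Morozov and Vejdemo-Johansson proved that the barcodes of the absolute and relative homology and cohomology of a filtered cell complex determine one another. We give a short proof which treats all four at once. In each barcode, the dimension of $\Hgr_*(X_j,X_i)$ counts the bars with exactly one endpoint in $(i,j]$, and these counts determine the bars. The argument needs no normal form, no matrix reduction and no naturality. We also recover the correspondence between generating cycles and cocycles.
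\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Persistent homology studies a shape by watching it grow. As cells are attached one at a time, homology classes appear and disappear, and their lifetimes are collected in a barcode~\cite{ELZ,ZC}. We may follow the part $X_i$ which has already been built, or we may follow the whole space~$X$ relative to that part. In either case we may use homology or cohomology. A single filtration therefore has four barcodes.

The duality theorem of de Silva, Morozov and Vejdemo-Johansson \cite[Propositions 2.3 and~2.4]{dSMV} says that:
\begin{itemize}
\item
passing from homology to cohomology leaves the barcode unchanged;
\item
passing from absolute to relative raises the dimension of each finite bar by one, and replaces each infinite bar $[a,\infty)$ by a bar $[-\infty,a)$ of the same dimension.
\end{itemize}
This is why software is free to compute whichever of the four is cheapest.

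There are several proofs. The original one splits the filtered chain complex into small summands, using the normal form of~\cite{Bar,ELZ,ZC}, and calculates the relative homology of each summand. A second proof starts from the matrix reduction algorithm and the pairing lemma of~\cite{CEM}, and observes that the ranks in that lemma are preserved by anti-transposition; see \cite{EO} and \cite[Section~3]{BGHMR}. Bauer and Schmahl~\cite{BS} avoid bases altogether. They cut the long exact sequence of the pairs $(X,X_i)$ into three short exact sequences of persistence modules, show that two of them split, and use the third to match the infinite bars. Their result is functorial and allows general ordered index sets, neither of which we attempt here. Bauer, Lenzen and Lesnick~\cite{BLL} have recently extended the duality to several parameters. Each of the three proofs compares two modules at a time, and reaches the other two through the natural duality between homology and cohomology.

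Our proof never compares one module with another. It compares each of them with the table of integers
\[
b(i,j)=\dim \Hgr_*(X_j,X_i), \qquad i \le j.
\]
There are two steps:
\begin{itemize}
\item
in any of the four barcodes, $b(i,j)$ is the number of bars with exactly one endpoint among $i+1,\dots,j$;
\item
therefore $[g,h)$ is a bar precisely when $h$ is the first index after~$g$ with $b(g-1,h)<b(g,h)$.
\end{itemize}
The first step is a dimension count in an exact sequence of vector spaces, and the second is combinatorial. There is no diagram whose commutativity must be checked, and no sequence to be split. Even the uniqueness of barcodes is not assumed.

The ingredients have a history. The idea of proving the duality from an exact sequence is due to~\cite{BS}, which is the closest earlier proof. For ordinary persistence, it is well known that relative Betti numbers can be read from a barcode: see~\cite{BEMP}, and the count of `lonely' endpoints in~\cite{LNV}. In the other direction, there are rank formulas for the barcode in~\cite{CEM,BP}, and to our recollection a test for pairs by relative Betti numbers occurs in work on Barannikov's pairing such as~\cite{PT}. What we believe to be new is the observation that one count serves all four modules, and that this alone proves the duality theorem.

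\subsection{Outline of paper}

Section~\ref{sec:algebra} is about barcodes. We give the definitions in \ref{subsec:coeffs}--\ref{subsec:four}, and the whole proof of the duality theorem in~\ref{subsec:count}. In~\ref{subsec:general} we extend the count to filtered spaces which do not grow one cell at a time.

Section~\ref{sec:generators} recovers the chain-level statements of \cite[Sections 2.6--2.7]{dSMV}, including the normal form which is quoted there as a starting point. Nothing in Section~\ref{sec:algebra} depends on it. We do not revisit the comparison of algorithms in~\cite{dSMV}.

\section{Algebra}
\label{sec:algebra}

From homology theory we need cellular chains, and the long exact sequences of a pair and of a triple~\cite{Hatcher}.

\subsection{Coefficients}
\label{subsec:coeffs}

All coefficients lie in a field~$\kk$. A matrix and its transpose have the same rank, so $\dim\Hgr^k(Y,Z)=\dim\Hgr_k(Y,Z)$ for any pair of finite cell complexes.

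\subsection{Filtered complexes}

Fix a sequence of cell complexes
\[
\Xx:\quad \emptyset=X_0\subset X_1\subset\dots\subset X_n=X
\]
in which $X_j$ is $X_{j-1}$ together with one further cell~$\sigma_j$, of dimension~$d_j$. Thus $\Hgr_*(X_j,X_{j-1})$ is a single copy of~$\kk$, in dimension~$d_j$.

\begin{Example*}
We will follow a hollow triangle through the paper. It has vertices $\sigma_1,\sigma_2,\sigma_3$ and edges $\sigma_4,\sigma_5,\sigma_6$, with
\[
\partial\sigma_4=\sigma_3-\sigma_2,\qquad
\partial\sigma_5=\sigma_2-\sigma_1,\qquad
\partial\sigma_6=\sigma_3-\sigma_1.
\]
\end{Example*}

\subsection{Barcodes}
\label{subsec:barcodes}

A \textbf{persistence module} is a sequence $V_0\to\dots\to V_n$ of finite-dimensional vector spaces and linear maps, or such a sequence with every arrow reversed. An \textbf{interval module} is $\kk$ on an interval of indices, with identity maps there, and is zero elsewhere. Every persistence module is a direct sum of interval modules~\cite{Gabriel,ZC}. The intervals in such a decomposition are the \textbf{bars}, and they form the \textbf{barcode} $\Pers(V)$.

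The existence of a decomposition is needed just to state the duality theorem. For completeness, here is the folklore argument. Let $V_s$ be the first nonzero term, take $0\ne v_s\in V_s$, and let $v_s,\dots,v_e$ be its nonzero images. Choose a functional $V_e\to\kk$ which is nonzero on~$v_e$. Put $W_i=\ker(V_i\to V_e\to\kk)$ for $s\le i\le e$, and $W_i=V_i$ otherwise. Since $V$ vanishes before~$s$, this defines a submodule. It is a complement to the interval module spanned by the~$v_i$, and we finish by induction on the total dimension. For reversed arrows, reverse the indices.

\subsection{The four modules}
\label{subsec:four}

As $i$ runs from $0$ to~$n$, inclusions of spaces make
\[
\Hgr_*(X_i),\qquad \Hgr^*(X_i),\qquad \Hgr_*(X,X_i),\qquad \Hgr^*(X,X_i)
\]
into persistence modules, written $\Hgr_*(\Xx)$, $\Hgr^*(\Xx)$, $\Hgr_*(X,\Xx)$ and $\Hgr^*(X,\Xx)$. The first two are \textbf{absolute}, and vanish at~$0$. The last two are \textbf{relative}, and vanish at~$n$. Decompose each of them in any way, one homological dimension at a time.

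\begin{Notation}
No bar contains both $0$ and~$n$, so each has one of the forms
\[
[g,h)=\{g,\dots,h-1\},\qquad
[f,\infty)=\{f,\dots,n\},\qquad
[-\infty,f)=\{0,\dots,f-1\},
\]
with $f,g,h\in\{1,\dots,n\}$. The first is \textbf{finite}, and has two \textbf{endpoints} $g$ and~$h$. The others are \textbf{infinite}, and have the single endpoint~$f$. A subscript on a bar records its homological dimension. If the cells carry real values $a_1\le\dots\le a_n$, then the real barcodes are obtained by writing $a_j$ for each endpoint~$j$, so it is enough to work with indices.
\end{Notation}

\subsection{Counting endpoints}
\label{subsec:count}

\begin{Theorem}[{Duality theorem \cite{dSMV}}]
\label{thm:main}
The indices $1,\dots,n$ can be partitioned into singletons $f\in F$ and pairs $(g,h)\in\Pairs$, with $g<h$, so that
\begin{align*}
\Pers(\Hgr_*(\Xx))=\Pers(\Hgr^*(\Xx))
&=\{[g,h)_{d_g}\}_{(g,h)\in\Pairs}\ \cup\ \{[f,\infty)_{d_f}\}_{f\in F},
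\\
\Pers(\Hgr_*(X,\Xx))=\Pers(\Hgr^*(X,\Xx))
&=\{[g,h)_{d_g+1}\}_{(g,h)\in\Pairs}\ \cup\ \{[-\infty,f)_{d_f}\}_{f\in F}.
\end{align*}
\end{Theorem}

All of the algebra is in the following lemma.

\begin{Lemma}
\label{lem:count}
Take any one of the four barcodes, and indices $i\le j$. Let $p_k$ be the number of $k$-dimensional bars containing $j$ but not~$i$, and $q_k$ the number containing $i$ but not~$j$. Then
\[
\dim\Hgr_k(X_j,X_i)=
\begin{cases}
p_k+q_{k-1} & \text{for the absolute barcodes,}\\
p_{k+1}+q_k & \text{for the relative barcodes.}
\end{cases}
\]
\end{Lemma}

\begin{proof}
The pair $(X_j,X_i)$ and the triple $(X,X_j,X_i)$ have exact sequences
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccc}
\Hgr_k(X_i)&\to&\Hgr_k(X_j)&\to&\Hgr_k(X_j,X_i)&\to&\Hgr_{k-1}(X_i)&\to&\Hgr_{k-1}(X_j),
\\[4pt]
\Hgr_{k+1}(X,X_i)&\to&\Hgr_{k+1}(X,X_j)&\to&\Hgr_k(X_j,X_i)&\to&\Hgr_k(X,X_i)&\to&\Hgr_k(X,X_j).
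\end{array}
\]
In each row, the dimension of the middle term is that of the cokernel of the leftmost map plus that of the kernel of the rightmost map. These are maps of the persistence module, so the cokernel has one basis vector for each bar containing $j$ but not~$i$, and the kernel has one for each bar containing $i$ but not~$j$.

In cohomology the arrows are reversed. This exchanges the words `kernel' and `cokernel' in both of the preceding sentences, and the middle term keeps its dimension.
\end{proof}

A bar contains exactly one of $i,j$ if and only if it has exactly one endpoint in the \textbf{window} $(i,j]=\{i+1,\dots,j\}$. Summing over~$k$, we find that in each of the four barcodes
\begin{equation}
\label{eq:count}
b(i,j):=\dim\Hgr_*(X_j,X_i)=\#\{\text{bars with exactly one endpoint in $(i,j]$}\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any one of the four barcodes. Since $b(j-1,j)=1$, each $j\in\{1,\dots,n\}$ is an endpoint of exactly one bar.

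Let $g<h$, and enlarge the window $(g,h]$ by adding~$g$. In~\eqref{eq:count}, only the bar with endpoint~$g$ is affected. If it has another endpoint in $(g,h]$ then the count falls by one, and otherwise the count rises by one. Hence
\begin{equation}
\label{eq:pairs}
\text{$[g,h)$ is a bar}
\iff
\text{$h$ is the first index after $g$ with $b(g-1,h)<b(g,h)$.}
\end{equation}
The right-hand side does not depend on which barcode we took. So all four have the same set $\Pairs$ of finite bars, and the same set~$F$ of remaining indices. Each $f\in F$ is the endpoint of an infinite bar. This must be $[f,\infty)$ for the absolute modules, which vanish at~$0$, and $[-\infty,f)$ for the relative modules, which vanish at~$n$.

For the dimensions, apply Lemma~\ref{lem:count} with $i=j-1$ and $k=d_j$. An absolute bar with left endpoint~$j$ has dimension~$d_j$. A relative bar has dimension $d_j+1$ if $j$ is its left endpoint, and $d_j$ if $j$ is its right endpoint.
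\end{proof}

\begin{Example*}
For the triangle, the numbers $b(i,j)$ are:
\[
\begin{array}{c|cccccc}
 & j=1&2&3&4&5&6\\ \hline
i=0&1&2&3&2&1&2\\
1& &1&2&1&\mathbf{0}&1\\
2& & &1&\mathbf{0}&1&2\\
3& & & &1&2&3\\
4& & & & &1&2\\
5& & & & & &1
\end{array}
\]
In each row we have marked the first entry, if any, which is smaller than the entry below it. By~\eqref{eq:pairs}, $\Pairs=\{(2,5),(3,4)\}$ and $F=\{1,6\}$. The absolute and relative barcodes are
\[
\{[1,\infty)_0,\ [2,5)_0,\ [3,4)_0,\ [6,\infty)_1\}
\quad\text{and}\quad
\{[-\infty,1)_0,\ [2,5)_1,\ [3,4)_1,\ [-\infty,6)_1\}.
\]
\end{Example*}

\begin{Remark}
Let $r(i,j)$ be the rank of the boundary matrix restricted to the rows and columns in $(i,j]$. Then $b(i,j)=j-i-2r(i,j)$, so \eqref{eq:pairs} is a form of the rank criterion of~\cite{CEM}. There it describes the output of a matrix reduction. Here it applies directly to the four modules.
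\end{Remark}

The two homology modules can be joined at their common term $\Hgr_*(X_n)=\Hgr_*(X,X_0)$. The barcode of the result \cite[Proposition~2.5]{dSMV} also follows by counting.

\begin{Corollary}
The bars of the joined module $\Hgr_*(\Xx)\to\Hgr_*(X,\Xx)$ are the finite bars of its two halves, together with one bar for each $f\in F$, formed by joining $[f,\infty)$ to $[-\infty,f)$.
\end{Corollary}

\begin{proof}
A decomposition of the joined module restricts to decompositions of the halves. By Theorem~\ref{thm:main}, the bars through the common term join $[f,\infty)$ to $[-\infty,\pi(f))$ for some permutation $\pi$ of~$F$. The map $\Hgr_*(X_f)\to\Hgr_*(X,X_f)$ is zero, so $\pi(f)\le f$ for every~$f$. Thus $\pi$ is the identity.
\end{proof}

\subsection{A remark on general filtrations}
\label{subsec:general}

The count does not depend on cells. In this subsection only, let $\emptyset=X_0\subseteq\dots\subseteq X_n=X$ be any spaces whose total singular homology is finite-dimensional. Lemma~\ref{lem:count} still holds, although bars may now share endpoints. Put
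\[
P(i,j)=\sum_k t^k\dim\Hgr_k(X_j,X_i).
\]
Give a $k$-dimensional bar the weight $w=t^k$ if it is absolute, and $w=t^{k-1}$ if it is relative. Write $W[g,h)$ for the total weight of the copies of $[g,h)$, and likewise for infinite bars.

By the lemma, a bar with indicator function $i\mapsto x_i$ contributes $w\,(x_j+tx_i-(1+t)x_ix_j)$ to $P(i,j)$. For $g<h$, the product $(x_g-x_{g-1})(x_h-x_{h-1})$ is $-1$ if the bar is $[g,h)$, and is $0$ otherwise. Therefore
\[
(1+t)\,W[g,h)=P(g,h)-P(g-1,h)-P(g,h-1)+P(g-1,h-1)
\]
in all four barcodes. This matches the finite bars, with their multiplicities and the shift in dimension. The infinite bars match too, because
\[
P(f-1,f)-\sum_{f<h\le n}W[f,h)-t\sum_{1\le g<f}W[g,f)
\]
equals $W[f,\infty)$ in the absolute barcodes and $t\,W[-\infty,f)$ in the relative ones.

\section{Generators}
\label{sec:generators}

\subsection{Adapted bases}

We return to the cell complex. Let $C_j$ be the cellular chain complex of~$X_j$, and let $C=C_n$. All chains and cochains below are homogeneous. An \textbf{adapted basis} is a choice of chains $\hs_j\in C_j\setminus C_{j-1}$, for $j=1,\dots,n$, such that
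\[
\partial\hs_f=0\quad\text{for $f\in F$},
\qquad
\partial\hs_h=\hs_g\quad\text{for $(g,h)\in\Pairs$}.
\]
Then $\hs_1,\dots,\hs_j$ is a basis of~$C_j$ for each~$j$. We write $\hs_1^*,\dots,\hs_n^*$ for the dual basis of~$C^*$. A chain or cochain \textbf{generates} an interval summand if its class spans that summand at every index of the bar.

\begin{Theorem}
\label{thm:generators}
For any adapted basis, each row of the following table generates an interval decomposition of the module named in that row.
\begin{center}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|}
\hline
 & infinite bar at $f$ & finite bar $[g,h)$\\
\hline
absolute homology & $\hs_f$ & $\hs_g$\\
relative homology & $\hs_f$ & $\hs_h$\\
absolute cohomology & $\hs_f^*$ & $\hs_g^*$\\
relative cohomology & $\hs_f^*$ & $\hs_h^*$\\
\hline
\end{tabular}
\medskip
\end{center}
Conversely, every interval decomposition of any one of the four modules arises in this way. In particular, adapted bases exist.
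\end{Theorem}

The table comes from~\cite{dSMV} (see also~\cite{HGZH}), and our check of it is a condensed form of the calculation there. The existence of an adapted basis is the normal form \cite[Theorem~2.6]{dSMV}. We need no reduction algorithm to obtain it, because we already know that each index is an endpoint exactly once.

\begin{proof}[Proof of the table]
The complex $C_j/C_i$ has basis $\hs_{i+1},\dots,\hs_j$. Its boundary map sends $\hs_h$ to $\hs_g$ when the pair $(g,h)$ lies within the window $(i,j]$, and sends all other basis vectors to zero. Its homology therefore has a basis consisting of those $\hs_m$ in the window which have no partner there. The corresponding $\hs_m^*$ are a basis of its cohomology. The windows $(0,i]$ and $(i,n]$ give the entries of the table whose bars contain~$i$.

The maps in the four modules are induced by inclusion, quotient or restriction, so they carry each generator along its bar. On leaving the bar its class becomes zero: indeed $\hs_g=\partial\hs_h$ in~$C_h$, $\hs_m=0$ in $C/C_m$, $\hs_m^*=0$ on $C_{m-1}$, and $\hs_h^*=\delta\hs_g^*$ in $(C/C_{g-1})^*$.
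\end{proof}

The converse is proved in the next two subsections.

\subsection{Homology generators}
\label{subsec:homgen}

Given a decomposition, we attach a chain to each endpoint of each bar. By Theorem~\ref{thm:main}, this defines every $\hs_j$ exactly once.

\begin{proof}[Proof for absolute homology]
For a bar with left endpoint~$j$, let $\hs_j\in C_j$ be a cycle generating its summand. It is not in $C_{j-1}$, since its class does not come from index $j-1$. For a finite bar $[g,h)$, choose $\hs_h\in C_h$ with $\partial\hs_h=\hs_g$. It is not in $C_{h-1}$, since the class of $\hs_g$ is nonzero at index $h-1$.
\end{proof}

\begin{proof}[Proof for relative homology]
For a bar with right endpoint~$j$, take a relative cycle generating its summand. Its class vanishes in $\Hgr_*(X,X_j)$, so after subtracting a boundary we have a generator $\hs_j\in C_j$. It is not in $C_{j-1}$, since its class is nonzero at index $j-1$. For an infinite bar, $\partial\hs_f\in C_0=0$. For a finite bar $[g,h)$, put $\hs_g=\partial\hs_h\in C_g$. This is not in $C_{g-1}$, since the class of $\hs_h$ does not come from index $g-1$.
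\end{proof}

\subsection{Cohomology generators}

Here we use the reversal of the filtration which is called global duality in~\cite{dSMV}.

\begin{proof}[Proof for cohomology]
Filter the complex $C^*$ by $A_m=(C/C_{n-m})^*$, which grows by one dimension at each step. Since
\[
\Hgr(A_m)=\Hgr^*(X,X_{n-m}),\qquad \Hgr(C^*/A_m)=\Hgr^*(X_{n-m}),
\]
the absolute and relative modules of this filtration are the relative and absolute cohomology of~$\Xx$, respectively, read backwards. The endpoint~$j$ becomes $n+1-j$.

Given a decomposition of either module, the constructions of~\ref{subsec:homgen} produce cochains $\varphi_j\in A_{n+1-j}\setminus A_{n-j}$ with $\delta\varphi_f=0$ and $\delta\varphi_g=\varphi_h$. The given summands are generated by the $\varphi_f,\varphi_h$ in relative cohomology, or by the $\varphi_f,\varphi_g$ in absolute cohomology. Let $\hs_1,\dots,\hs_n$ be the basis of~$C$ dual to the~$\varphi_j$. Since $\varphi_{j+1},\dots,\varphi_n$ span the annihilator $A_{n-j}$ of~$C_j$, the chains $\hs_1,\dots,\hs_j$ span~$C_j$. Transposing the matrix of~$\delta$ gives $\partial\hs_f=0$ and $\partial\hs_h=\hs_g$. So this basis is adapted, and $\hs_j^*=\varphi_j$.
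\end{proof}

\begin{Example*}
An adapted basis $\hs_1,\dots,\hs_6$ for the triangle is
\[
\sigma_1,\quad \sigma_2-\sigma_1,\quad \sigma_3-\sigma_2,\quad \sigma_4,\quad \sigma_5,\quad \sigma_6-\sigma_5-\sigma_4.
\]
Reading down the table, the bar $[2,5)$ is generated by $\sigma_2-\sigma_1$, by $\sigma_5$, by $\sigma_2^*+\sigma_3^*$, and by $\sigma_5^*+\sigma_6^*$.
\end{Example*}

\bigskip
{\bf Conclusion.} The Betti numbers of the pairs $(X_j,X_i)$ determine which indices are joined by a bar, in each of the four modules. What remains is the direction of the infinite bars and the shift in dimension, and these depend only on whether the module is absolute or relative.

\end{document}
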